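# A short proof of the Manai–Warzel theorem on low-energy spectra of mean-field spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manai and Warzel determined the spectral gap, the ground state and the low-energy spectrum of mean-field spin Hamiltonians up to errors $o(1)$. We give a short, self-contained proof of their theorem under weaker hypotheses. The oscillator eigenfunctions give approximate eigenvectors, and a one-line estimate on spherical caps shows that no low-energy state is missed. The same argument covers one minimum, several minima and an interior minimum.

## 1. The theorem and its history

### 1.1 Setting

Decompose $(\mathbb C^2)^{\otimes N}$ into irreducible representations $\mathbb C^{2J+1}$ of the total spin $S$. Here $J=N/2-k\ge0$ with $k\in\mathbb N_0$, and an index $\alpha$ labels the copies. The value $k=0$ occurs once and $k=1$ occurs $N-1$ times. Let $H=\bigoplus_{J,\alpha}H_{J,\alpha}$ be self-adjoint. Eigenvalues $E_0\le E_1\le\cdots$ are counted with multiplicity. Constants $c,C>0$ do not depend on $N,J,\alpha$ and may change from line to line.

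For a unit vector $v\in\mathbb R^3$, let $e^v_0,\dots,e^v_{2J}$ be an orthonormal basis of $\mathbb C^{2J+1}$ with $(v\cdot S)e^v_n=(J-n)e^v_n$. Phases are fixed in Section 2. The coherent state at $\Omega\in S^2$ is $|\Omega\rangle=e_0^\Omega$, and we set
$$T(F)=\frac{2J+1}{4\pi}\int_{S^2}F(\Omega)\,|\Omega\rangle\langle\Omega|\,d\Omega .$$

Let $h$ be a real $C^2$ function on the closed unit ball, with minimum value $h_*$ and Hessian $D(m)$. Put
$$X_m=\sqrt{2/N}\,\big(S-\tfrac N2m\big),\qquad Q(m)=Nh(m)+\sqrt{2N}\,\nabla h(m)\cdot X_m+X_m\cdot D(m)X_m .$$
We consider symbols $h$ whose minimizers are nonzero, and make two assumptions.

**(H0)** $H_{J,\alpha}\ge T\big(Nh(\tfrac{2J}N\Omega)\big)-C$ for all blocks.

**(H1)** For each minimizer $m=rv$, with $|v|=1$ and $0<r\le1$, there is $\kappa(m)\in\mathbb R$ such that, for each fixed $n$,
$$\|(H_{J,\alpha}-\kappa(m)-Q(m))\,e^v_n\|\to0\qquad(N\to\infty).$$
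This is required along every sequence of blocks with $J=N/2-O(1)$ if $r=1$, and with $J=Nr/2+O(\sqrt N)$ if $r<1$.

These follow from the assumptions of Manai and Warzel [MW]. Their A0 is the two-sided version of (H0). Their A1 requires the convergence in (H1) in operator norm on $\operatorname{span}\{e_n^v:n\le K_N\}$, uniformly in $\alpha$ and $|J-Nr/2|\le\overline K_N$, where $K_N,\overline K_N\to\infty$. So A1 implies (H1) when $r=1$. Their assumption for $r<1$ is treated in Section 6.

At a minimizer $m=rv$, put $g=|\nabla h(m)|$. Let $D^\perp$ be the compression of $D(m)+g\mathbb 1$ to the plane $v^\perp$, with eigenvalues $a\ge b$, and let $\nu=\sqrt{\det D^\perp}$. A subscript $l$ refers to the minimizer $m_l$.

**Theorem 1.** *Assume (H0) and (H1). Suppose the minimizers of $h$ are $m_1,\dots,m_L\in S^2$, with $g_l>0$ and $\det D_l^\perp>0$. For $k\in\mathbb N_0$, let $\lambda_0(k)\le\lambda_1(k)\le\cdots$ list, with multiplicity, the numbers*
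$$\kappa(m_l)+(2k-1)g_l+(2n+1)\nu_l,\qquad 1\le l\le L,\quad n\in\mathbb N_0 .$$

*(a) $H_{N/2-k,\alpha}\ge Nh_*+ck-C$ for all $k,\alpha$.*

*(b) For fixed $j,k$, uniformly in $\alpha$,*
$$E_j(H_{N/2-k,\alpha})=Nh_*+\lambda_j(k)+o(1).$$

*(c) For fixed $\Delta$, only boundedly many pairs $(j,k)$ give eigenvalues below $E_0(H)+\Delta$. For large $N$, all ground states of $H$ lie in the block $J=N/2$, and $E_0(H)=Nh_*+\lambda_0(0)+o(1)$.*

*(d) If $L=1$, the ground state $\psi$ is unique for large $N$, and*
$$E_1(H)-E_0(H)=2\min\big\{g,\sqrt{\det D^\perp}\big\}+o(1).$$
*With a suitable phase, its coefficients $\langle e_n^{m_1},\psi\rangle$ converge in $\ell^2$ to*
$$\gamma_n=\omega^{1/4}\sqrt{\frac2{(\omega+1)\,n!}}\left(\frac{\omega-1}{2(\omega+1)}\right)^{n/2}\mathsf H_n(0),$$
*where $\omega=\sqrt{a/b}$ and $\mathsf H_n$ is the $n$-th Hermite polynomial.*

**Proposition 2.** *Let $P$ be a real polynomial on $\mathbb R^3$, and let $\widehat P$ be its Weyl-ordered (fully symmetrized) evaluation at $2S/N$. Then $H=N\widehat P$ satisfies (H0) and (H1) with $h=P$ and $\kappa=0$.*

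Theorem 1 contains the main theorem of [MW] (Theorem 2.3) and its extension to several minima (Theorem 2.5). With Proposition 2 it gives their gap formula for polynomials (Theorem 1.2). Their theorem on interior minima (Theorem 2.4) is proved in Section 6.

### 1.2 Previous proofs

The only proof of these statements in this generality that I know is the one in [MW]. It uses two successive truncations, explicit Hermite overlaps with exponential decay bounds, and a Schur complement. For several minima it also needs estimates on rotation matrix elements, Chernoff bounds, and an orthogonalization of the subspaces belonging to different minima.

There are related results under other hypotheses.

- Deleporte [D] and Kordyukov [K] obtain finer eigenvalue expansions for Toeplitz operators with smooth symbols and nondegenerate wells, on general compact quantizable manifolds. They use Szegő or Bergman kernel asymptotics and symbolic calculus. Their hypotheses do not allow $C^2$ symbols or the unstructured $O(1)$ remainder in A0.
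- For mean-field bosons with pair interactions, Lewin, Nam, Serfaty and Solovej [LNSS] prove the analogous theorem by localization in Fock space. Nam and Seiringer [NS] allow several minimizers.

### 1.3 What is new

The contribution is the proof. All the machinery of [MW] listed above is replaced by Proposition 3, whose main estimate is the cap bound (5). That bound turns the absence of further low-energy states into an application of dominated convergence. It involves only a union bound over the caps, so the operator never has to be decoupled into wells.

As by-products, the hypotheses are weaker, and the interior case needs only $h\in C^2$ instead of $C^3$. Like the theorems in [MW], ours assert no rate of convergence.

The oscillator limit goes back to Holstein and Primakoff [HP]. The counting argument is an instance of the discrete compactness idea of Stummel [S]. From [MW] I keep two ideas: inserting a classical lower bound for $h$ into $T$, and reducing polynomials to powers of linear forms. No result of these papers is used. We need only textbook facts about spin matrices and the harmonic oscillator.

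## 2. Two standard computations

Complete $v$ to a positively oriented orthonormal frame $(v_1,v_2,v)$. At a minimizer, take $v_1,v_2$ to be eigenvectors of $D^\perp$ for $a,b$. Write $S_1,S_2,S_3$ for the components of $S$ in this frame. Choose the phases of $e_n=e_n^v$ so that
$$(S_1-iS_2)e_n=\sqrt{(n+1)(2J-n)}\;e_{n+1}.\tag{1}$$

**Axially symmetric symbols.** Let $u=u_v(\Omega)=(1-v\cdot\Omega)/2$ and let $\varphi$ be the azimuth, so that $d\Omega/4\pi=du\,d\varphi/2\pi$. Up to a phase, $|\Omega\rangle$ is the $2J$-th tensor power of $(\sqrt{1-u},\,e^{i\varphi}\sqrt u)$. Its components are therefore
$$\langle e_n|\Omega\rangle=\binom{2J}n^{1/2}u^{n/2}(1-u)^{J-n/2}e^{in\varphi}$$
(see [ACGT]). Integrating over $\varphi$ gives
$$T(F(u_v))\,e_n=\tau_ne_n,\qquad \tau_n=(2J+1)\binom{2J}n\int_0^1F(u)\,u^n(1-u)^{2J-n}\,du.\tag{2}$$
In particular $T(1)=\mathbb 1$. By its definition, $T$ preserves inequalities.

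**The oscillator limit.** On $L^2(\mathbb R)$ let $p=-i\,d/dx$. The Hermite functions $f_n$ satisfy
$$(x-ip)f_n=\sqrt{2(n+1)}\,f_{n+1},\qquad(x^2+p^2)f_n=(2n+1)f_n.$$
Let $\mathcal F$ be the space of their finite linear combinations. Define a contraction $W_v:L^2(\mathbb R)\to\mathbb C^{2J+1}$ by $W_vf_n=e_n^v$ for $n\le2J$, and $W_vf_n=0$ otherwise. For a sequence of matrices $A$ on $\mathbb C^{2J+1}$ with $J\to\infty$, we write
$$A\xrightarrow{v}B\qquad\text{if}\qquad\|AW_vf-W_vBf\|\to0\ \text{ for every }f\in\mathcal F.$$

By (1) and its adjoint,
$$S_1/\sqrt J\xrightarrow{v}x,\qquad S_2/\sqrt J\xrightarrow{v}p,\qquad 2(J-S_3)\xrightarrow{v}x^2+p^2-1.\tag{3}$$
Consequently, if $m=rv$ and $\sqrt{2/N}\,(J-Nr/2)\to t$, then
$$X_m\xrightarrow{v}(\sqrt r\,x,\ \sqrt r\,p,\ t).\tag{4}$$
The components of $X_m$ are tridiagonal matrices whose entries converge. Hence (4) extends to every fixed noncommutative polynomial in these components, because its action on $e_n$ involves only a fixed finite set of entries. For the same reason, such a polynomial applied to $e_n$ stays bounded whenever $J=Nr/2+O(\sqrt N)$.

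By an *oscillator* we mean an operator $a(x-x_0)^2+b(p-p_0)^2+\mu$ with $a,b>0$ and $x_0,p_0,\mu\in\mathbb R$. It has an orthonormal basis of Schwartz eigenfunctions, with eigenvalues $\mu+(2n+1)\sqrt{ab}$ for $n\in\mathbb N_0$.

## 3. The key proposition

**Proposition 3.** *Let $V$ be a nonempty finite set of unit vectors, and let $A$ be a sequence of Hermitian matrices on $\mathbb C^{2J+1}$ with $J\to\infty$. Suppose that*

*(i) $A\ge c\,T\big(2J\min_{v\in V}u_v\big)-C$;*

*(ii) $A\xrightarrow{v}B_v$ for each $v\in V$, where $B_v$ is an oscillator.*

*Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $\bigoplus_vB_v$. Then $E_j(A)\to\lambda_j$ for every $j$. If $\lambda_j$ is simple and belongs to the normalized eigenfunction $\phi$ of $B_v$, then the $j$-th normalized eigenvector of $A$ is $W_v\phi+o(1)$, up to a phase.*

*Proof.* List the normalized eigenfunctions of all the $B_v$ as $\phi_0,\phi_1,\dots$, so that $\phi_j$ belongs to $B_{v(j)}$ and has eigenvalue $\lambda_j$. Put $w_j=W_{v(j)}\phi_j$.

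**Step 1: $\langle w_i,w_j\rangle\to\delta_{ij}$.**

Since the $W_v$ are contractions and $\mathcal F$ is dense, it suffices to show that $\langle e^{v'}_{n'},e^v_n\rangle\to0$ for $v\ne v'$ and fixed $n,n'$. By (3), the Hermitian matrix $Y=v'\cdot S/J$ satisfies
$$Ye_n^v=(v'\cdot v)e_n^v+o(1),\qquad Ye_{n'}^{v'}=e_{n'}^{v'}+o(1).$$
Thus $(1-v'\cdot v)\langle e^{v'}_{n'},e^v_n\rangle\to0$, and $v'\cdot v\neq1$.

**Step 2: for every $j$ and $\delta>0$, the spectral projection $\Pi=\mathbf 1(|A-\lambda_j|\ge\delta)$ satisfies $\|\Pi w_j\|\to0$.**

Let $v=v(j)$. For $f\in\mathcal F$, hypothesis (ii) gives
$$\|\Pi w_j\|\le\|\phi_j-f\|+\delta^{-1}\|(A-\lambda_j)W_vf\|\le\|\phi_j-f\|+\delta^{-1}\|(B_v-\lambda_j)f\|+o(1).$$
Since $(x^2+p^2)^3\phi_j\in L^2$, the Hermite coefficients of $\phi_j$ are $O((n+1)^{-3})$. Also $\|B_vf_n\|=O(n+1)$. So the Hermite series of $\phi_j$ converges in the graph norm of $B_v$. Taking $f$ to be a long partial sum makes both norms on the right arbitrarily small.

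**Step 3: if, along a subsequence, unit vectors $\psi$ satisfy $\langle w_j,\psi\rangle\to0$ for every $j$, then $\langle\psi,A\psi\rangle\to\infty$.**

The vectors $W_v^*\psi$ are bounded, and their coefficients in the eigenbasis of $B_v$ tend to zero. Hence they tend weakly to zero. In particular $\langle e_n^v,\psi\rangle\to0$ for all $v$ and $n$.

Fix $R>0$, and let $\chi_v$ be the indicator function of the cap $\{2Ju_v\le R\}$. By (2), $T(\chi_v)$ is diagonal in the basis $(e_n^v)$, with entries
$$\tau_n\le(2J+1)\frac{(2J)^n}{n!}\int_0^{R/(2J)}u^n\,du\le\frac{2R^{n+1}}{(n+1)!}.\tag{5}$$
This bound is summable in $n$ and independent of $J$. By dominated convergence,
$$\langle\psi,T(\chi_v)\psi\rangle=\sum_n\tau_n|\langle e_n^v,\psi\rangle|^2\to0.$$
Pointwise on the sphere, $2J\min_vu_v\ge R\,(1-\sum_v\chi_v)$. So (i) gives $\liminf\langle\psi,A\psi\rangle\ge cR-C$, and $R$ is arbitrary.

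**Step 4: counting.**

Fix $j$ and $\delta>0$. By Steps 1 and 2, the projection $\mathbf 1(A<\lambda_j+\delta)$ maps $w_0,\dots,w_j$ to asymptotically orthonormal vectors. Its rank is therefore eventually at least $j+1$, which means $E_j(A)<\lambda_j+\delta$.

Suppose that $E_j(A)\le\lambda_j-\delta$ along a subsequence. Then the range of $\mathbf 1(A\le\lambda_j-\delta)$ has dimension at least $j+1$, so it contains a unit vector $\psi$ orthogonal to $w_0,\dots,w_{j-1}$. For $i\ge j$ we have $\lambda_i\ge\lambda_j$, so $\langle w_i,\psi\rangle\to0$ by Step 2. Step 3 now contradicts $\langle\psi,A\psi\rangle\le\lambda_j-\delta$. Hence $E_j(A)\to\lambda_j$.

Finally, let $\lambda_j$ be simple, and take $\delta$ smaller than its distance to the other $\lambda_i$. Then $\mathbf 1(|A-\lambda_j|<\delta)$ is eventually the rank-one projection onto the $j$-th eigenvector. It changes $w_j$ by $o(1)$ by Step 2, and $\|w_j\|\to1$. ∎

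## 4. Proof of Theorem 1

We check the two hypotheses of Proposition 3 for $V=\{m_1,\dots,m_L\}$.

**The lower bound.** We claim that on the unit ball
$$h(m)-h_*\ge c\min_l\,(1-m\cdot m_l).\tag{6}$$
By compactness it suffices to prove this near each $m_l$. Write $m=(1-s)m_l+y$ with $y\perp m_l$. The condition $|m|\le1$ reads $s^2+|y|^2\le2s$. Minimality gives $\nabla h(m_l)=-g_lm_l$, so Taylor's formula yields
$$h(m)-h_*=g_l\big(s-\tfrac12|y|^2\big)+\tfrac12\,y\cdot D_l^\perp y+o(s).$$
On the sphere the first term is $g_ls^2/2$ and $|y|^2\sim2s$, so minimality forces $D_l^\perp\ge0$. Since its determinant is positive, $b_l>0$. On the ball $s-\frac12|y|^2\ge0$, so the right side is at least $\min(g_l,b_l)\,s+o(s)$. This proves (6).

For $J=N/2-k$ and $m=(2J/N)\Omega$ we have $N(1-m\cdot m_l)=2k+4Ju_{m_l}(\Omega)$. Thus (H0) and (6) give
$$H_{J,\alpha}-Nh_*\ge ck+c\,T\big(2J\min_lu_{m_l}\big)-C.$$
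This proves (a), and also hypothesis (i) for $A=H_{J,\alpha}-Nh_*$.

**The local limits.** Fix $k$ and any sequence $\alpha=\alpha_N$. In the frame at $m_l$, the linear term of $Q(m_l)$ is
$$g_l(N-2S_3)=g_l\big(2k+2(J-S_3)\big)\xrightarrow{m_l}g_l(2k-1+x^2+p^2).$$
By (4) with $r=1$ and $t=0$, the quadratic term converges to $(a_l-g_l)x^2+(b_l-g_l)p^2$. So (H1) gives hypothesis (ii) with
$$B_{m_l}=\kappa(m_l)+(2k-1)g_l+a_lx^2+b_lp^2.$$
Proposition 3 now yields (b). The convergence is uniform in $\alpha$ because the sequence $\alpha_N$ was arbitrary.

**The consequences.** By (b), $E_0(H)\le Nh_*+C$. So (a) bounds the values of $k$ that contribute below $E_0(H)+\Delta$. Then (b) bounds $j$, since $\lambda_j(k)\to\infty$ as $j\to\infty$. The rest of (c) follows from $\lambda_0(k)\ge\lambda_0(0)+2k\min_lg_l$.

If $L=1$, then $\lambda_j(k)-\lambda_0(0)=2kg+2j\nu$. The block $k=0$ occurs once, so the ground state is eventually unique and the gap tends to $2\min(g,\nu)$.

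By Proposition 3, the ground state is $W_{m_1}\phi+o(1)$, where $\phi=(\omega/\pi)^{1/4}e^{-\omega x^2/2}$ is the ground state of $ax^2+bp^2$. It remains to compute $\gamma_n=\langle f_n,\phi\rangle$. A Gaussian integral gives $\gamma_0=\omega^{1/4}\sqrt{2/(\omega+1)}$, and parity gives $\gamma_1=0$. The equation $(\omega x+ip)\phi=0$ gives
$$(\omega+1)\sqrt{n+1}\,\gamma_{n+1}=-(\omega-1)\sqrt n\,\gamma_{n-1}.$$
Since $\mathsf H_{n+1}(0)=-2n\,\mathsf H_{n-1}(0)$, the solution is the sequence in (d). ∎

## 5. Proof of Proposition 2

Weyl ordering is linear and sends $(v\cdot m)^d$ to $(2v\cdot S/N)^d$. By polarization, these powers span the homogeneous polynomials of degree $d$.

**(H0).** We show that
$$\big\|\widehat P-T\big(P(\tfrac{2J}N\Omega)\big)\big\|\le C/N.$$
The difference vanishes if $P$ is constant or $J=0$. By linearity we may therefore take $J>0$ and $P=(v\cdot m)^d$, with $|v|=1$ and $d\ge1$. Then
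$$\widehat Pe_n^v=\Big(\frac{2J}N\Big)^d\Big(1-2\frac n{2J}\Big)^de_n^v,\qquad P\Big(\frac{2J}N\Omega\Big)=\Big(\frac{2J}N\Big)^d(1-2u_v)^d.$$
By (2) and the beta integral, the eigenvalue of $T(u_v^q)$ on $e_n^v$ is
$$\prod_{i=1}^q\frac{n+i}{2J+1+i}=\Big(\frac n{2J}\Big)^q+O(1/J),$$
uniformly in $0\le n\le2J$ and $q\le d$. Expanding $(1-2u_v)^d$ bounds the difference by $C(2J/N)^d/J\le 2C/N$.

**(H1).** Let $m_0$ be a minimizer. By the binomial theorem, Weyl ordering sends $(w\cdot(m-m_0))^d$ to $(2/N)^{d/2}(w\cdot X_{m_0})^d$ for every $w\in\mathbb R^3$. So the degree-$d$ Taylor term of $P$ at $m_0$ contributes to $H$ a fixed symmetrized polynomial in $X_{m_0}$, multiplied by $N^{1-d/2}$. The terms with $d\le2$ sum to $Q(m_0)$. By the remark after (4), each other term applied to a fixed $e_n$ is $O(N^{-1/2})$. ∎

## 6. An interior minimum

**Theorem 4.** *Assume (H0) and (H1). Suppose $h$ has a unique minimizer $m_0=rv$, with $|v|=1$, $0<r<1$ and $D=D(m_0)>0$. Put*
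$$t=\sqrt{2/N}\,(J-Nr/2),\qquad\sigma=\det D/\det D^\perp>0.$$
*Then $H_{J,\alpha}\ge Nh_*+ct^2-C$. For fixed $j$, uniformly in $\alpha$ and for bounded $t$,*
$$E_j(H_{J,\alpha})=Nh_*+\kappa(m_0)+\sigma t^2+(2j+1)\,r\nu+o(1).$$
*In particular, the ground states of $H$ are supported in blocks with $J=Nr/2+O(\sqrt N)$, and*
$$E_0(H)=Nh_*+\kappa(m_0)+r\nu+o(1).$$
*Every block with $J=Nr/2+o(\sqrt N)$ has this same lowest energy up to $o(1)$.*

*Proof.* Here $\nabla h(m_0)=0$ and $h(m)-h_*\ge c|m-m_0|^2$. Moreover,
$$N\big|\tfrac{2J}N\Omega-m_0\big|^2=2t^2+8rJu_v.$$
So (H0) gives both the stated lower bound and hypothesis (i) of Proposition 3, with $V=\{v\}$.

To prove the uniform asymptotics, it suffices to consider sequences of blocks along which $t$ converges. Denote the limit again by $t$. By (H1) and (4),
$$H_{J,\alpha}-Nh_*\xrightarrow{v}\kappa(m_0)+Z\cdot DZ,\qquad Z=(\sqrt r\,x,\sqrt r\,p,t).$$
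In our frame $D_{11}=a$, $D_{22}=b$ and $D_{12}=0$. Completing squares gives
$$Z\cdot DZ=a\big(\sqrt r\,x+tD_{13}/a\big)^2+b\big(\sqrt r\,p+tD_{23}/b\big)^2+\sigma t^2.$$
This is an oscillator with eigenvalues $\sigma t^2+(2j+1)r\nu$, so Proposition 3 applies. The last assertions follow because some admissible $J$ satisfies $|J-Nr/2|\le1$. ∎

For an interior minimum, [MW] assume a condition A1′ in place of (H1). It says that, for some $C^1$ function $\kappa$, the approximation in A1 holds uniformly over all points $m$ of the ball, for $|J-N|m|/2|\le1$. We check that this implies (H1).

For bounded $t$, apply A1′ at $m=(2J/N)v=m_0+\sqrt{2/N}\,tv$. Since $h\in C^2$,
$$N(h(m)-h_*)=t^2\,v\cdot Dv+o(1),\qquad\sqrt{2N}\,\nabla h(m)=2tDv+o(1),\qquad D(m)=D+o(1).$$
Since $X_m+tv=X_{m_0}$, these give $\|(Q(m)-Q(m_0))e_n^v\|\to0$. Also $\kappa(m)\to\kappa(m_0)$. Hence (H1) holds, and Theorem 4 contains Theorem 2.4 of [MW].

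## References

[ACGT] F. T. Arecchi, E. Courtens, R. Gilmore, H. Thomas, *Atomic coherent states in quantum optics*, Phys. Rev. A 6 (1972), 2211–2237.

[D] A. Deleporte, *Low-energy spectrum of Toeplitz operators: the case of wells*, J. Spectr. Theory 9 (2019); arXiv:1609.05680.

[HP] T. Holstein, H. Primakoff, *Field dependence of the intrinsic domain magnetization of a ferromagnet*, Phys. Rev. 58 (1940), 1098–1113.

[K] Y. A. Kordyukov, *Semiclassical spectral analysis of Toeplitz operators on symplectic manifolds: the case of discrete wells*, arXiv:1809.06799.

[LNSS] M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej, *Bogoliubov spectrum of interacting Bose gases*, Comm. Pure Appl. Math. 68 (2015); arXiv:1211.2778.

[MW] C. Manai, S. Warzel, *The spectral gap and low-energy spectrum in mean-field quantum spin systems*, Forum Math. Sigma 11 (2023); arXiv:2302.00465.

[NS] P. T. Nam, R. Seiringer, *Collective excitations of Bose gases in the mean-field regime*, Arch. Ration. Mech. Anal. 215 (2015); arXiv:1402.1153.

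[S] F. Stummel, *Diskrete Konvergenz linearer Operatoren. I*, Math. Ann. 190 (1970), 45–92.
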